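\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}\newtheorem{assumption}{Assumption}
\theoremstyle{remark}\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\cC}{\mathcal C}
\newcommand{\cG}{\mathcal G}
\newcommand{\Nb}{N_{[\,]}}
\newcommand{\Hb}{H_{[\,]}}
\newcommand{\kb}{\kappa_{[\,]}}
\newcommand{\eps}{\epsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\as}{as}
\setlist[enumerate]{label=\Alph*.,leftmargin=*}

\title{Sharp bracketing numbers of convex functions\\ on polytopes and convex bodies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
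\maketitle

\begin{abstract}
We determine the $L_p$ bracketing entropy and metric entropy of the bounded convex functions on an arbitrary convex body $D\subset\R^d$, up to factors that depend only on $d$ and $p$. Both are $\eps^{-d/2}$ times a power of the largest value of $\int(\det\nabla^2f)^{p/(2p+d)}$, the integral being taken over $D$ with an explicit boundary layer removed. For all polytopes, and for all convex bodies when $p\le d/(d-1)$, we find the exact asymptotics, with a leading factor that does not depend on the domain.

We then find the optimal dependence of the entropy on the number of simplices in a triangulation of $D$. We also settle the critical case $p=d/(d-1)$: the worst possible order is $\eps^{-d/2}\sqrt{\log(1/\eps)}$, and its coefficient is proportional to a power of the affine surface area of $D$.
\end{abstract}

\section{Introduction and Motivation}

The entropy of a function class, in the sense of Kolmogorov and Tihomirov \cite{KT}, counts the bits needed to describe its members to a given accuracy. It governs the rates of convergence of nonparametric estimators \cite{YB}, and for convex functions it is the basic input in the theory of convex regression \cite{KGGS}.

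An $\eps$-bracket in $L_p$ is a set $\{f: l\le f\le v\}$ with $\|v-l\|_p\le\eps$. We write $\Nb(\eps,\mathcal F,L_p)$ for the least number of $\eps$-brackets covering a class $\mathcal F$, and $N(\eps,\mathcal F,L_p)$ for the least number of balls of radius $\eps$, with arbitrary centers, covering it. Fix $d\ge2$ and $1\le p<\infty$. Let $D\subset\R^d$ be a convex body, with volume $|D|$, and let $\cC(D,B)$ be the class of convex functions $D\to[-B,B]$. Changing $B$ only rescales $\eps$, so we put $\cC:=\cC(D,1)$ and study
\[
H(\eps):=\log N(\eps,\cC,L_p)\ \le\ \Hb(\eps):=\log\Nb(\eps,\cC,L_p).
\]

Under an additional Lipschitz constraint the entropy has order $\eps^{-d/2}$, by Bronshtein \cite{Br}. The constraint was removed for intervals by Dryanov \cite{Dr} and for hyperrectangles by Guntuboyina and Sen \cite{GS}. The main theorem of Doss \cite{Doss} states that
\begin{equation}\label{doss}
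\Hb(\eps)\le S\,\eps^{-d/2}
\end{equation}
for a polytope $D$, where $S$ is built from the volumes of the faces of $D$ and the angles between them. The strongest results we know of are those of Gao and Wellner \cite{GW}. Taking $|D|=1$, they prove \eqref{doss} with $S=C_{d,p}\,m$ when $D$ can be triangulated into $m$ simplices. For a general convex body they give an upper bound in terms of approximation by simplices, and deduce that $\Hb(\eps)$ is at most of order
\begin{equation}\label{gw}
\eps^{-d/2},\qquad \eps^{-d/2}\big(\log(1/\eps)\big)^{(d+1)/2},\qquad \eps^{-(d-1)p/2}
\end{equation}
according as $p$ is less than, equal to, or greater than $d/(d-1)$. They show that the first and third orders are attained by the ball. This leaves open the correct constant for a given polytope, the correct order for a given convex body, and the power of the logarithm in \eqref{gw}.

We answer all three questions. For measurable $E\subset D$ let
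\[
A(E):=\sup_{f\in\cC}\int_E(\det\nabla^2f)^{p/(2p+d)}\,dx .
\]
Let $D(\eps)$ be the upper level set of $x\mapsto|D\cap(2x-D)|$ whose complement in $D$ has volume $(\eps/4)^p$. Our first result, Theorem~\ref{thm:order}, is that
\begin{equation}\label{intro1}
H(\eps)\asymp\Hb(\eps)\asymp\eps^{-d/2}A(D(\eps))^{1+d/(2p)}
\qquad\text{for }0<\eps\le c|D|^{1/p},
\end{equation}
for every convex body, with all constants depending only on $d$ and $p$. In particular, the best constant in \eqref{doss} is comparable to $A(D)^{1+d/(2p)}$. Our second result, Theorem~\ref{thm:exact}, turns \eqref{intro1} into an asymptotic equality. For every polytope it gives
\begin{equation}\label{intro2}
\lim_{\eps\to0}\eps^{d/2}\Hb(\eps)=\kb\,A(D)^{1+d/(2p)},
\end{equation}
where $\kb\in(0,\infty)$ depends only on $d$ and $p$. For $p=d/(d-1)$ and every convex body it gives
\begin{equation}\label{intro3}
\lim_{\eps\to0}\frac{\eps^{d/2}\Hb(\eps)}{\sqrt{\log(1/\eps)}}=\kb\,2^{d/2}\sqrt p\,\as(D)^{(d+1)/2},
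\end{equation}
where $\as(D)$ is the affine surface area. So a logarithm is needed in \eqref{gw}, but its power is $1/2$ in every dimension. We also show that the factor $m$ of \cite{GW} can be replaced by $1$, $\sqrt{1+\log m}$ or $m^{1-d/(p(d-1))}$ in the three ranges of $p$, and by nothing of smaller order.

Two things are not done here. We characterize $\kb$ by a limit but do not evaluate it. Also, when $p>d/(d-1)$ and Assumption~\ref{assm} below fails, as it does for the ball, we obtain the order of the entropy but not the leading constant.

Several of our tools adapt known ideas. Our cells are weighted versions of Macbeath regions \cite{Mac}, used as in the economic cap coverings of B\'ar\'any and Larman \cite{BL}; see also \cite{AFM}. The smoothing in Lemma~\ref{lem:smooth} is a weighted variant of the Santal\'o regions of \cite{MW} and of the universal barrier of \cite{NN}. Refining a cover one scale at a time goes back to \cite{KT,Br}. The integral defining $A$ is known to govern piecewise linear approximation of a single function \cite{CSX}.

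Section~\ref{sec:order} proves \eqref{intro1}, and Section~\ref{sec:exact} proves the asymptotic equality. The proofs of three geometric lemmas are postponed to Section~\ref{sec:geom}. Section~\ref{sec:appl} contains the applications to polytopes and to the critical exponent. The appendix states the classical results that we use.

\section{Bracketing up to Constant Factors}\label{sec:order}

\subsection{Notation and Terminology}

Positive constants $c,C$, and those implicit in $\asymp$, depend only on $d$ and $p$ unless a subscript says otherwise. Let $Q:=[0,1]^d$ and $q(x):=\|x\|^2/2$. The gauge of a convex body $S$ is $\|\cdot\|_S$. If $\Pi$ is a parallelotope, $\lambda\Pi$ is its dilate about its center. Put
\[
\alpha:=\frac p{2p+d},\qquad \theta:=1-2\alpha=\frac d{2p+d},\qquad\text{so that}\quad \frac1{2\alpha}=1+\frac d{2p},\quad \frac{\theta}{2\alpha}=\frac d{2p}.
\]
For convex $g$, let $\nabla^2g$ be the Alexandrov Hessian and let $\Omega(g,E):=\int_E(\det\nabla^2g)^\alpha$. Thus $A(E)=\sup_{f\in\cC}\Omega(f,E)$, which is monotone and subadditive in $E$. For an affine bijection $T$, an affine function $\ell$ and $b>0$,
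\begin{equation}\label{scale}
\Omega(b\,g\circ T^{-1}+\ell,\,T(E))=(b^p|\det T|)^\theta\,\Omega(g,E).
\end{equation}
Hence \eqref{intro1}--\eqref{intro3} are invariant under affine maps of $D$, with $\eps$ multiplied by $|\det T|^{1/p}$. \emph{From now on $|D|=1$.} We always use the bracket $[-1,1]$ on $\partial D$. We may therefore take all functions to be lower semicontinuous, and we require pointwise estimates only in the interior $D^\circ$.

\subsection{Definitions and Preliminaries}

Let
\[
u(x):=|D\cap(2x-D)|,\qquad D_t:=\{x\in D:u(x)\ge t\},\qquad w(t):=|D\setminus D_t|,\qquad a(t):=A(D_t).
\]
The function $u^{1/d}$ is concave on $D$ and has a unique maximizer \cite{FR,Mac}. So $w$ increases continuously from $0$ to $1$ on $(0,\max u]$, and $D(\eps)=D_t$ where $w(t)=(\eps/4)^p$.

\begin{lemma}\label{lem:wet}
For $\lambda,t\in(0,1]$ we have $w(\lambda t)\le2d\lambda^{1/d}w(t)$.
\end{lemma}
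\begin{proof}
By the Brunn--Minkowski inequality, $r(s):=|D_{s^d}|^{1/d}$ is concave for $0\le s^d\le\max u$, and $r(0)=1$. Since $1-r\le1-r^d\le d(1-r)$, we get $w(\lambda t)\le d\lambda^{1/d}w(t)$ for $t\le\max u$. As $\max u\ge\int_Du=2^{-d}$, this gives $w(\lambda)\le2d\lambda^{1/d}$. That settles the case $t>\max u$, where $w(t)=1$.
\end{proof}

For $f\in\cC$, $x\in D^\circ$ and $r>0$, define the symmetric convex body
\[
S_f(x,r):=\{z: x\pm z\in D,\ f(x+z)+f(x-z)-2f(x)\le2r\}.
\]
Convexity gives $S_f(x,r)\subset S_f(x,\lambda r)\subset\lambda S_f(x,r)$ for $\lambda\ge1$. Also $|S_f(x,r)|\le u(x)$, with equality for $r\ge2$. So for each $\tau>0$ there is a unique \emph{height} $h=h_f(x,\tau)$ such that
\[
h^p\,|S_f(x,h)|=\tau ,
\]
and it satisfies
\begin{gather}
\lambda^{1/(p+d)}h_f(x,\tau)\le h_f(x,\lambda\tau)\le\lambda^{1/p}h_f(x,\tau)\qquad(\lambda\ge1),\label{hscale}\\
h_f(x,\tau)\ge(\tau/u(x))^{1/p},\quad\text{with equality if }h_f(x,\tau)\ge2.\label{hu}
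\end{gather}
When $f$ and $\tau$ are understood we write $h(x)$ for the height and $S_x$ for $S_f(x,h(x))$. Finally let
\[
I(\tau):=\sup_{f\in\cC}\int_D\min\{h_f(x,\tau),1\}^p\,dx .
\]
By \eqref{hu}, $h\le2$ on $D_\tau$ and $h>1$ off $D_\tau$. In particular $w(\tau)\le I(\tau)$.

The next two lemmas are proved in Section~\ref{sec:geom}.

\begin{lemma}\label{lem:cells}
Let $f\in\cC$ and $\tau>0$.
\begin{enumerate}
\item If $y\in x+\frac18S_x$, then $h(y)\asymp h(x)$, $u(y)\asymp u(x)$ and $cS_x\subset S_y\subset CS_x$.
\item Let $M\ge1$ and let $U\subset\{h\le M\}$ be measurable. Then $U$ is covered by parallelotopes $\Pi_1,\dots,\Pi_n$ (the \emph{cells}) with centers $x_i\in U$ and the following properties. The sets $c_0\Pi_i$ are disjoint, where $c_0=c_0(d,p)>0$, and each cell meets at most $C$ others. Define $b_i$ by $b_i^p|\Pi_i|=\tau$. Then $2\Pi_i\subset D^\circ$, and there are affine $\ell_i$ such that for $x\in2\Pi_i$,
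\[
h(x)\asymp b_i,\quad u(x)\asymp u(x_i),\quad cS_x\subset\Pi_i-x_i\subset CS_x,\quad|f(x)-\ell_i(x)|\le Cb_i .
\]
Moreover $c\int_Uh^p\le n\tau\le C_MI(\tau)$.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{lem:smooth}
Let $f\in\cC$, $\tau>0$ and $M\ge1$. There is a convex function $F$ on $D$ with $|F|\le CM$ that is smooth near every $x$ with $h(x)\le M$, and at such $x$ satisfies
\begin{gather}
|F(x)-f(x)|\le Ch(x),\qquad\la\nabla^2F(x)z,z\ra\ge c\,h(x)\|z\|_{S_x}^2\quad(z\in\R^d),\label{hess}\\
h(x)^p\le C\tau^{2\alpha}(\det\nabla^2F(x))^\alpha.\label{hdet}
\end{gather}
\end{lemma}

We also need an upper bound for $\Omega$. Suppose that $g$ is convex and $|g-\ell|\le b$ on $2\Pi$, with $\ell$ affine. Then
\begin{equation}\label{local}
\Omega(g,W)\le C\,(b^p|\Pi|)^\theta\,(|W|/|\Pi|)^{1-\alpha}\qquad\text{for }W\subset\Pi .
\end{equation}
Indeed, by \eqref{scale} we may take $\Pi=Q$, $b=1$ and $\ell=0$. The subgradients of $g$ on $Q$ are then bounded by $C$, so $\int_Q\det\nabla^2g\le C$ by \eqref{area}, and H\"older's inequality gives \eqref{local}.

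\begin{lemma}\label{lem:AI}
For $\tau,t>0$ and measurable sets $E\subset D$ and $W\subset\{t\le u\le2t\}$,
\begin{align}
I(\tau)&\le|D\setminus E|+C\tau^{2\alpha}A(E),\label{IA}\\
a(t)&\le Ct^{-2\alpha}I(t),\label{AI}\\
A(W)&\le Ct^{-2\alpha}\,w(Ct)^\alpha\,|W|^{1-\alpha}.\label{layer}
\end{align}
\end{lemma}
\begin{proof}
Fix $f\in\cC$ and let $E_j:=\{x\in E:h_f(x,2^{-j}\tau)\le1\}$. These sets increase to $E\cap D^\circ$. By \eqref{hdet},
\[
\int_{E_j}h_f(x,2^{-j}\tau)^p\,dx\le C(2^{-j}\tau)^{2\alpha}A(E).
\]
For $j\ge1$ the integrand is at least $1/2$ on $E_j\setminus E_{j-1}$, by \eqref{hscale}. Summing over $j\ge0$ gives \eqref{IA}.

For \eqref{AI}, cover $D_t$ by $n\le CI(t)/t$ cells for $(f,t)$. By \eqref{local}, each cell contributes at most $Ct^\theta$ to $\Omega(f,D_t)$.

For \eqref{layer}, cover $W$ by cells for the zero function, with $\tau=t$. They have $b_i\asymp1$ and $|\Pi_i|\asymp t$, and they lie in $\{u<Ct\}$. So $n\le Cw(Ct)/t$. For any $f\in\cC$, \eqref{local} and H\"older's inequality give
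\[
\Omega(f,W)\le Ct^\theta\sum_i(|W\cap\Pi_i|/t)^{1-\alpha}\le Ct^\theta n^\alpha(|W|/t)^{1-\alpha}.\qedhere
\]
\end{proof}

\subsection{Main Results}

We first sort $\cC$ into classes whose members agree to within the height. It matters that \eqref{close} is required for all \emph{ordered} pairs, because this makes the heights of all members of a class comparable.

\begin{proposition}\label{prop:part}
Let $\tau>0$ and let $E\subset D$ be measurable. Then $\cC$ can be partitioned into at most $\exp\{C(|D\setminus E|/\tau+\tau^{-\theta}A(E))\}$ classes $\cG$ such that
\begin{equation}\label{close}
|g-g'|\le h_g(\cdot,\tau)\quad\text{on }D^\circ,\qquad\text{for all }g,g'\in\cG .
\end{equation}
\end{proposition}
\begin{proof}
For $\tau\ge2^p$ one class suffices, by \eqref{hu}. Suppose that $\cG$ satisfies \eqref{close} at scale $\sigma$, and fix $f\in\cG$. We split $\cG$ into classes that satisfy \eqref{close} at scale $\sigma/2$.

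Let $g\in\cG$, $x\in D^\circ$ and $r:=h_g(x,\sigma)$. By Lemma~\ref{lem:cells}A, $|f-g|\le Cr$ on $x+\frac18S_g(x,r)$. Hence $\frac18S_g(x,r)\subset S_f(x,Cr)$, and so $r^p|S_f(x,r)|\ge c\sigma$. By \eqref{hscale}, there is a constant $C_1\ge1$ with
\[
h_f(\cdot,\sigma)\le C_1h_g(\cdot,\sigma/2)\qquad\text{for all }g\in\cG .
\]
Let $U:=\{h_f(\cdot,\sigma)\le2C_1\}$. Off $U$ we have $h_g(\cdot,\sigma/2)>2$, so there is nothing to prove there. Cover $U$ by $n\le CI(\sigma)/\sigma$ cells for $(f,\sigma)$. Since $|g-f|\le h_f(\cdot,\sigma)$, the convex functions $(g-\ell_i)/b_i$, $g\in\cG$, are bounded by $C$ on $2\Pi_i$. When $\Pi_i$ is mapped onto $Q$, they become uniformly bounded and uniformly Lipschitz. So $\cG$ splits into at most $C$ groups within which $|g-g'|\le h_f(\cdot,\sigma)/C_1$ on $\Pi_i$. The common refinement over all $i$ has at most $C^n$ members, and each satisfies \eqref{close} at scale $\sigma/2$.

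Iterating, we reach scale $\tau$ with at most $\exp\{C\sum_{j\ge1}I(2^j\tau)/(2^j\tau)\}$ classes. Now apply \eqref{IA} and sum two geometric series.
\end{proof}

A class $\cG$ lies in the bracket $[\inf_\cG g,\ \sup_\cG g]$. For any $f\in\cG$, the width of this bracket is at most $2\min\{h_f(\cdot,\tau),1\}$.

\begin{theorem}\label{thm:order}
Let $D$ be any convex body of volume one.
\begin{enumerate}
\item If $\eps>0$ and $|D\setminus E|\le(\eps/4)^p$, then $\Hb(\eps)\le C\eps^{-d/2}A(E)^{1+d/(2p)}$.
\item If $0<\eps\le c$, then $H(\eps)\ge c\,\eps^{-d/2}A(D(\eps))^{1+d/(2p)}$.
\end{enumerate}
In particular, \eqref{intro1} holds.
\end{theorem}
\begin{proof}
\emph{Part A.} We may assume $\eps<2$, so that $A(E)>0$, and also $A(E)<\infty$. Choose $\tau$ so that the last term in \eqref{IA} equals $(\eps/4)^p$. The brackets given by Proposition~\ref{prop:part} have size at most $2I(\tau)^{1/p}\le\eps$. The logarithm of their number is at most $C\eps^p/\tau\le C\eps^{-d/2}A(E)^{1/(2\alpha)}$.

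\emph{Part B.} We first show that, for a constant $c_1>0$,
\begin{equation}\label{cube}
H\big(c_1I(\tau)^{1/p}\big)\ge c_1I(\tau)/\tau\qquad(0<\tau\le1).
\end{equation}
Choose $f$ with $\int\min\{h,1\}^p\ge\frac34I(\tau)$. By \eqref{hu} and Lemma~\ref{lem:wet}, for a large constant $M$,
\[
|\{h>M\}|\le w(\tau M^{-p})\le\tfrac14w(\tau)\le\tfrac14I(\tau).
\]
So a cover of $\{h\le M\}$ as in Lemma~\ref{lem:cells} has $n\ge cI(\tau)/\tau$ cells. Take $F$ from Lemma~\ref{lem:smooth}, with $CM$ in place of $M$, so that \eqref{hess} holds on all the cells. Let $T_i$ be an affine map of $Q$ onto $c_0\Pi_i$, and fix a nonzero $\psi\in C_c^\infty(Q^\circ)$. If $c$ is small, then by \eqref{hess} all the functions
\[
F+c\sum_ie_ib_i\,\psi\circ T_i^{-1},\qquad e\in\{0,1\}^n,
\]
are convex. They are bounded by $C$, and changing one $e_i$ produces a difference whose $p$th power has integral at least $c\tau$. Dividing by $C$ and applying the Varshamov--Gilbert bound, we obtain \eqref{cube}.

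The function $I$ is nondecreasing, and it is continuous by \eqref{hscale}. Also $I(1)=1$. By \eqref{IA} with $E=D_t$, together with \eqref{AI}, $I(\tau)\to0$ as $\tau\to0$. So for $\eps\le c_1$ there is $\tau\le1$ with $c_1I(\tau)^{1/p}=\eps$, and \eqref{cube} gives $H(\eps)\ge c\eps^p/\tau$. Write $D(\eps)=D_t$. Since $w(\tau)\le I(\tau)\le Cw(t)$, Lemma~\ref{lem:wet} gives $t\ge c\tau$. Applying \eqref{AI} at $\min\{t,\tau\}$, we find $a(t)\le C\tau^{-2\alpha}\eps^p$. This rearranges to $\eps^p/\tau\ge c\eps^{-d/2}a(t)^{1/(2\alpha)}$.
\end{proof}

Since $A(D(\eps))$ increases to $A(D)$ as $\eps\to0$, we have identified the best constant in \eqref{doss}.

\begin{corollary}
For every convex body, $\sup_{\eps>0}\eps^{d/2}\Hb(\eps)\asymp A(D)^{1+d/(2p)}$. Thus the entropy has order $\eps^{-d/2}$ if and only if $A(D)<\infty$.
\end{corollary}

\section{Bracketing with Sharp Constants}\label{sec:exact}

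\subsection{Definitions and Assumptions}

The following condition says that no single boundary layer carries a fixed share of the entropy.

\begin{assumption}\label{assm}
$w(t)=o\big(t^{2\alpha}a(t)\big)$ as $t\to0$.
\end{assumption}

Proposition~\ref{prop:assm} verifies it for all polytopes, and for all convex bodies when $p\le d/(d-1)$.

The universal constant comes from a model problem. Let $X$ be the set of functions $\phi$ on $\R^d$, with compact support in $Q^\circ$, such that $q+\phi$ is convex. Regard $X^m$ as a class of functions on $m$ disjoint copies of $Q$, and put
\[
\Gamma_m(\Delta):=\log\Nb(m^{1/p}\Delta,X^m,L_p),\qquad
\gamma(\Delta):=\inf_m\frac{\Gamma_m(\Delta)}m,\qquad
\kb:=\sup_{\Delta>0}\Delta^{d/2}\gamma(\Delta).
\]
Since $\Gamma_m$ is subadditive in $m$, the infimum is also the limit as $m\to\infty$. The members of $X$ are uniformly bounded and uniformly Lipschitz, so $\kb<\infty$ by \cite{Br}. The Varshamov--Gilbert bound, applied to two members of $X$, gives $\kb>0$. Define $\kappa\in(0,\infty)$ in the same way, with $N$ in place of $\Nb$.

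Fix a small $\rho>0$. Let $Q_\rho:=[\rho,1-\rho]^d$, and fix $\chi\in C_c^\infty(Q^\circ)$ with $0\le\chi\le1$ and $\chi=1$ on $Q_\rho$.

\begin{lemma}\label{lem:cut}
There is $\eta\in(0,\rho)$ such that $q+\eta(2\chi-1)$ is convex and the following holds. If $q+\phi$ is convex on $Q$ and $|\phi|\le2\eta$ there, then $(1-\rho)\chi\phi\in X$ and $\Omega(q+\phi,Q_\rho)\le1$.
\end{lemma}
\begin{proof}
The first claim is clear for small $\eta$. Let $x+e$ be a subgradient of $q+\phi$ at $x\in\operatorname{supp}\chi$. Then $\phi(x+z)\ge\phi(x)+\la e,z\ra-\|z\|^2/2$, and taking $\|z\|=\sqrt\eta$ gives $\|e\|\le5\sqrt\eta$. By the product rule, the distributional Hessian of $\chi\phi$ is at least $-(1+C_\rho\sqrt\eta)$ times the identity. So $(1-\rho)\chi\phi\in X$ for small $\eta$. If $5\sqrt\eta\le\rho$, the subgradients of $q+\phi$ on $Q_\rho$ lie in $Q$, and the last claim follows from \eqref{area} and H\"older's inequality.
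\end{proof}

A \emph{tile} for a convex function $g$ is a triple $(T,v,\ell)$, where $T$ is an affine bijection, $v>0$ and $\ell$ is affine, such that
\[
\sup_Q\big|(g-\ell)\circ T/v-q\big|<\eta .
\]
Its \emph{weight} is $\omega:=v^p|T(Q)|$. The next lemma, proved in Section~\ref{sec:geom}, says that a convex function can be almost entirely tiled, uniformly in the function and in the scale.

\begin{lemma}\label{lem:tile}
There are a finite set $\mathcal R\subset(0,\infty)$ and a number $\delta>0$, depending only on $\rho,d,p$, with the following property. For $f\in\cC$ and $\sigma>0$ there are a convex $F$ with $|F|\le C$ and finitely many tiles $(T_j,v_j,\ell_j)$ for $f+\rho F$, with weights $\omega_j\in\sigma\mathcal R$ and with the sets $T_j(Q)\subset D^\circ$ disjoint. With $W:=D_\sigma\setminus\bigcup_jT_j(Q_\rho)$ and $\Sigma:=\sum_j\omega_j^\theta$, they satisfy:
\begin{enumerate}
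\item $\delta\,h_f(\cdot,\sigma)\le v_j\le C\rho$ on $T_j(Q)$.
\item $\int_Wh_f(x,s)^p\,dx\le C\rho^{1-\alpha}(s/\sigma)^{2\alpha}I(\sigma)$ for $0<s\le\sigma$.
\item Some convex $\tilde f$ on $D$ with $|\tilde f|\le1+C\rho$ differs from $v_j\,q\circ T_j^{-1}$ by an affine function on each $T_j(Q_\rho)$.
\item $\Omega(f,D_\sigma)-C\rho^{1-\alpha}\sigma^{-2\alpha}I(\sigma)\le\Sigma\le(1+C\rho)\,a(c\sigma)$.
\end{enumerate}
\end{lemma}

\subsection{Main Results}

\begin{theorem}\label{thm:exact}
Under Assumption~\ref{assm}, as $\eps\to0$,
\[
\Hb(\eps)\sim\kb\,\eps^{-d/2}A(D(\eps))^{1+d/(2p)},\qquad
H(\eps)\sim\kappa\,\eps^{-d/2}A(D(\eps))^{1+d/(2p)} .
\]
\end{theorem}
\begin{proof}
We treat brackets. The proof for $H$ is the same, with balls in place of brackets.

\emph{Step 1: slow variation.} By \eqref{layer},
\begin{equation}\label{incr}
0\le a(t)-a(2t)\le Ct^{-2\alpha}w(Ct),
\end{equation}
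and the right side is $o(a(t))$. So $a(\lambda t)\sim a(t)$ for every fixed $\lambda>0$. Also $I(t)\le Ct^{2\alpha}a(t)$ for small $t$, by \eqref{IA}.

Write $D(\eps)=D_t$ and define $\tau_\eps$ by $\tau_\eps^{2\alpha}a(t)=\eps^p$. Then $\tau_\eps/t\to0$ by Assumption~\ref{assm}. By \eqref{incr},
\[
0\le a(\tau_\eps)-a(t)\le C\sum_{j\ge0:\ 2^j\tau_\eps<t}(2^j\tau_\eps)^{-2\alpha}\,w(C2^j\tau_\eps).
\]
Each term is $o(a(\tau_\eps))$, uniformly in $j$. All but a bounded number of terms have $C2^j\tau_\eps\le t$, and these are at most $2^{-2\alpha j}a(t)$. So the sum is $o(a(\tau_\eps))$. It follows that, for fixed $\lambda>0$ and $\tau=\lambda\tau_\eps$,
\begin{equation}\label{conv}
\tau^{2\alpha}a(\tau)\sim\lambda^{2\alpha}\eps^p,\qquad
\tau^{-\theta}a(\tau)\sim\lambda^{-\theta}\eps^{-d/2}A(D(\eps))^{1+d/(2p)} .
\end{equation}

\emph{Step 2: upper bound.} Fix $\rho$ and let $\tau\to0$. Put $s:=\rho^{-1/2}\tau$ and $\sigma:=\Lambda\tau$, where the fixed number $\Lambda$ is so large that $(s/\sigma)^{1/(p+d)}\le\eta\delta$ and $s\le\sigma$. Apply Proposition~\ref{prop:part} at scale $s$ with $E=D_s$. The logarithm of the number of classes is at most $C\rho^{\theta/2}\tau^{-\theta}a(\tau)$.

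Fix a class $\cG$ and $f\in\cG$, and apply Lemma~\ref{lem:tile} to $(f,\sigma)$. Outside $\bigcup_jT_j(Q_\rho)$ use the single bracket $[\inf_\cG g,\sup_\cG g]$. By part B of the lemma, the $p$th power of its size there is at most
\[
2^pw(\sigma)+C\rho^{1-\alpha}s^{2\alpha}a(\sigma)\le C\rho^\theta\tau^{2\alpha}a(\tau)
\]
for small $\tau$.

For $g\in\cG$, part A and \eqref{hscale} give $|g-f|\le h_f(\cdot,s)\le\eta v_j$ on $T_j(Q)$. So Lemma~\ref{lem:cut} applies to $\phi_j:=(g+\rho F-\ell_j)\circ T_j/v_j-q$. The function $(1-\rho)\chi\phi_j$ lies in $X$, and a bracket for it yields a bracket for $g$ on $T_j(Q_\rho)$. Group the tiles by weight. If there are $m_\omega$ tiles of weight $\omega$, bracket $X^{m_\omega}$ with size $m_\omega^{1/p}\Delta_\omega$, where $\Delta_\omega:=(\tau/\omega)^{2/(2p+d)}$. The numbers $\Delta_\omega$ lie in a finite set that does not depend on $\tau$ or $\cG$. So the logarithm of the number of brackets is at most
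\[
\sum_\omega\Gamma_{m_\omega}(\Delta_\omega)\le(\kb+\rho)\sum_\omega m_\omega\Delta_\omega^{-d/2}+O(1)=(\kb+\rho)\,\tau^{-\theta}\Sigma+O(1).
\]
The $p$th power of their size on $\bigcup_jT_j(Q_\rho)$ is at most
\[
(1-\rho)^{-p}\sum_\omega m_\omega\,\omega\,\Delta_\omega^p=(1-\rho)^{-p}\tau^{2\alpha}\Sigma .
\]
By part D and Step 1, $\Sigma\le(1+C\rho)a(\tau)$ for small $\tau$. Altogether,
\begin{equation}\label{up}
\Hb\Big(\big[(1+C\rho^\theta)\,\tau^{2\alpha}a(\tau)\big]^{1/p}\Big)\le(\kb+C\rho^{\theta/2})\,\tau^{-\theta}a(\tau).
\end{equation}

\emph{Step 3: lower bound.} Fix $\rho$ and $\Delta>0$, and again let $\tau\to0$. Put $\sigma:=\Lambda\tau$, where now $\Lambda$ is so large that $(\tau/\omega)^{1/(2p+d)}\le\rho$ for all $\omega\in\sigma\mathcal R$. Apply Lemma~\ref{lem:tile} to a function $f$ with $\Omega(f,D_\sigma)\ge(1-\rho)a(\sigma)$. By part D, $\Sigma\ge(1-C\rho^{1-\alpha})a(\tau)$ for small $\tau$.

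For each $j$, pack $Q_\rho$ with at least $((1-3\rho)/r_j)^d$ cubes of side $r_j:=(\tau/\omega_j)^{1/(2p+d)}$. The total number of cubes is $m\ge(1-3\rho)^d\tau^{-\theta}\Sigma$. On the image under $T_j$ of a cube $y+r_jQ$, add to $\tilde f$ the function
\[
x\mapsto v_jr_j^2\,\phi\big((T_j^{-1}x-y)/r_j\big),
\]
with $\phi\in X$ chosen independently for each cube. By part C the result is convex, and by part A it is bounded by $1+C\rho$. Since $\omega_jr_j^{2p+d}=\tau$, this embeds $X^m$ in $\cC(D,1+C\rho)$, preserving order and multiplying $L_p$ distances by $\tau^{1/p}$. Restricting brackets to the images of the cubes, we get
\[
\Hb\big((1+C\rho)^{-1}(m\tau)^{1/p}\Delta\big)\ge\Gamma_m(\Delta)\ge m\gamma(\Delta).
\]
Thus, with $\zeta:=1-C\rho^{1-\alpha}$,
\begin{equation}\label{low}
\Hb\Big(\big[\zeta\,\tau^{2\alpha}a(\tau)\big]^{1/p}\Delta\Big)\ge\zeta\,\gamma(\Delta)\,\tau^{-\theta}a(\tau).
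\end{equation}

\emph{Step 4: conclusion.} Take $\tau=\lambda\tau_\eps$ and use \eqref{conv}. In \eqref{up} choose any $\lambda<1$, and then $\rho$ small. This shows that the upper limit of
\[
\Hb(\eps)\big/\big(\eps^{-d/2}A(D(\eps))^{1+d/(2p)}\big)
\]
is at most $\kb$. In \eqref{low} choose any $\lambda$ with $\lambda^{2\alpha}\Delta^p>1$, and then $\rho$ small. This shows that the lower limit is at least $\Delta^{d/2}\gamma(\Delta)$. Now take the supremum over $\Delta$.
\end{proof}

\section{Properties of $S_f(x,r)$}\label{sec:geom}

In this section we write $S(x,r)$ for $S_f(x,r)$.

\begin{proof}[Proof of Lemma~\ref{lem:cells}]
If $\ell$ supports $f$ at $x$, then
\begin{equation}\label{osc}
0\le f-\ell\le2r\quad\text{on }x+S(x,r).
\end{equation}
Let $y\in x+\frac12S(x,r)$ and $z\in S(x,r)$. Then $y\pm z/2\in x+S(x,r)$, so $z/2\in S(y,2r)\subset2S(y,r)$. Thus $S(x,r)\subset4S(y,r)$. If $y\in x+\frac18S(x,r)$, this shows that $x\in y+\frac12S(y,r)$, and so also $S(y,r)\subset4S(x,r)$. Taking $r=h(x)$ and using \eqref{hscale} gives the claims about $h$ and $S_y$ in part A. Taking $r=\max\{h(x),2\}$ gives the claim about $u$.

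For part B, choose for each $x\in U$ a parallelotope $\Pi_x$ centered at $x$ with
\[
x+\tfrac1{16d}S_x\subset\Pi_x\subset x+\tfrac1{16}S_x .
\]
If $\Pi_x$ meets $\Pi_y$, then part A, applied at a common point, gives $\Pi_y-y\subset C(\Pi_x-x)$. So for a small constant $c_0$, if $c_0\Pi_x$ meets $c_0\Pi_y$ then $y\in\Pi_x$. Take a maximal family of points $x_i\in U$ for which the sets $c_0\Pi_{x_i}$ are disjoint, and put $\Pi_i:=\Pi_{x_i}$. The family is finite because $|S_x|\ge\tau M^{-p}$, and by maximality the $\Pi_i$ cover $U$. The cells meeting $\Pi_i$ lie in $C\Pi_i$ and have volume comparable to $|\Pi_i|$, so there are at most $C$ of them. The estimates on $2\Pi_i$ follow from part A and \eqref{osc}. Finally,
\[
c\int_{\Pi_i}h^p\le\tau\le C_M\int_{c_0\Pi_i}\min\{h,1\}^p ,
\]
and we sum over $i$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:smooth}]
Let $f^*(\xi):=\sup_{x\in D}(\la\xi,x\ra-f(x))$ and $\beta:=d+p$. For $x\in D^\circ$ and $y>f(x)$, put $r:=y-f(x)$ and
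\[
Z(\xi):=y-\la\xi,x\ra+f^*(\xi),\qquad\Psi(x,y):=\int_{\R^d}Z(\xi)^{-\beta}\,d\xi .
\]
The function $Z$ is convex, has minimum $r$, and is at least a multiple of $1+\|\xi\|$, locally uniformly in $(x,y)$. So $\Psi$ is smooth, and $\partial_y\Psi<0$. Let
\[
P:=\{Z\le2r\}=\{\xi: f(x')\ge f(x)+\la\xi,x'-x\ra-r\ \text{ for all }x'\in D\}.
\]
Convexity gives $|\{Z\le(1+s)r\}|\le s^d|P|$ for $s\ge1$. Therefore
\begin{equation}\label{mom}
\int Z^{-k}\asymp r^{-k}|P|\qquad(k=\beta,\ \beta+1).
\end{equation}

We claim that, with $S=S(x,r)$,
\begin{equation}\label{dual}
r\|z\|_S\le\max_{\xi,\xi'\in P}\la\xi-\xi',z\ra\le4r\|z\|_S .
\end{equation}
For $z\in S$ we have $\la\xi-\xi',z\ra\le f(x+z)+f(x-z)-2f(x)+2r\le4r$, which proves the upper bound. For the lower bound, subtract a supporting affine function from $f$, so that $f\ge f(x)=0$ and $0\in P$, and set $f=\infty$ off $D$. If $z\notin S$, then $f(x+z)>r$ after possibly replacing $z$ by $-z$. Hence $f(x+sz)\ge r(s-1)$ for all real $s$. By the Hahn--Banach theorem, this minorant extends from the line to an affine minorant of $f$ on $\R^d$. Its slope $\xi$ lies in $P$ and satisfies $\la\xi,z\ra=r$. This proves \eqref{dual}.

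By \eqref{dual} and John's theorem, $|P|\asymp r^d/|S|$. So \eqref{mom} gives
\[
\Psi(x,f(x)+r)\asymp\frac1{r^p|S(x,r)|}.
\]
Hence the equation $\Psi(x,F_0(x))=1/\tau$ defines a smooth function $F_0>f$ on $D^\circ$, and $r=F_0(x)-f(x)\asymp h(x)$ by \eqref{hscale}. Let $\mathbb E$ denote the average over $\xi$ with weight $Z^{-\beta-1}$, at $y=F_0(x)$. Differentiating the equation twice gives
\[
\nabla F_0=\mathbb E\,\xi,\qquad\la\nabla^2F_0\,z,z\ra=(\beta+1)\,\mathbb E\,\frac{\la\xi-\nabla F_0,z\ra^2}{Z}.
\]
In particular $F_0$ is convex. Restrict the last average to $P$. The variance of a linear function on a convex body is at least $c$ times the square of its range. So \eqref{mom} and \eqref{dual} give
\[
\la\nabla^2F_0\,z,z\ra\ge\frac c{r|P|}\int_P\la\xi-\nabla F_0,z\ra^2\,d\xi\ge c\,r\|z\|_S^2 .
\]
This is \eqref{hess} for $F_0$. It implies $\det\nabla^2F_0\ge c\,h^d|S_x|^{-2}=c\,h^{2p+d}\tau^{-2}$, which is \eqref{hdet}.

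It remains to truncate $F_0$, which is unbounded. For $x'\in D$,
\[
F_0(x)+\la\nabla F_0(x),x'-x\ra=\mathbb E\big[Z(\xi)+\la\xi,x'\ra-f^*(\xi)\big]\le f(x')+\mathbb EZ\le f(x')+Cr,
\]
by \eqref{mom}. Let $V:=\{F_0-f<CM\}$, an open set containing $\{h\le M\}$. Let $F$ be the supremum of $f$ and of the tangent planes of $F_0$ at points of $V$. Then $F$ is convex, $f\le F\le f+CM$, and $F=F_0$ on $V$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:tile}]
We first construct finitely many patterns. For $M\ge1$, let $\mathcal K_M$ be the set of functions $g$ on $(2Q)^\circ$ such that $|g|\le M$ and $g-q/M$ is convex. It is compact under locally uniform convergence. Let $g\in\mathcal K_M$. By Alexandrov's theorem, for almost every $x\in Q^\circ$ and all small $r$, the map $T(y)=x+r(\nabla^2g(x))^{-1/2}y$, the number $v=r^2$ and the tangent plane at $x$ form a tile for $g$. By Vitali's covering theorem, finitely many disjoint sets $T(Q)\subset Q$ of this kind, with diameter at most $\rho$ and $v\le\rho$, cover all but $\rho$ of the volume of $Q$. These triples remain tiles for all functions near $g$. By compactness, finitely many such patterns serve the whole of $\mathcal K_M$.

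Now cover $D_\sigma$ by $n\le CI(\sigma)/\sigma$ cells $\Pi_i$ for $(f,\sigma)$. They lie in $D_{c\sigma}$ and have $b_i\le C$. Take $F$ from Lemma~\ref{lem:smooth} at scale $\sigma$, so that \eqref{hess} holds on every $2\Pi_i$. When $\Pi_i$ is mapped onto $Q$, the function $(f+\rho F-(1+\rho)\ell_i)/b_i$ becomes a member of $\mathcal K_{C/\rho}$. Transfer its pattern back to $\Pi_i$, and keep the tiles contained in $\Pi_i':=\Pi_i\setminus\bigcup_{k<i}\Pi_k$. The weights are multiplied by $b_i^p|\Pi_i|=\sigma$ and the numbers $v$ by $b_i$. This gives $\mathcal R$, $\delta$ and part A.

In the coordinates of $Q$, a discarded tile that meets $\Pi_i'$ lies within $\rho$ of the boundary of one of at most $C$ convex sets. Hence $|W\cap\Pi_i'|\le C\rho|\Pi_i|$. By \eqref{local}, every convex $g$ with $|g-\ell_i|\le Cb_i$ on each $2\Pi_i$ satisfies
\begin{equation}\label{rest}
\Omega(g,W)\le Cn\sigma^\theta\rho^{1-\alpha}\le C\rho^{1-\alpha}\sigma^{-2\alpha}I(\sigma).
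\end{equation}
Taking for $g$ the function of Lemma~\ref{lem:smooth} at scale $s\le\sigma$, and using \eqref{hdet}, we get part B.

For part C, replace $f+\rho F$ on $T_j(Q)$ by its maximum with $\ell_j+v_j(q+\eta(2\chi-1))\circ T_j^{-1}$. This changes nothing near the boundary of $T_j(Q)$, and on $T_j(Q_\rho)$ the second function is the larger. The resulting $\tilde f$ is convex, and it exceeds $f+\rho F$ by at most $2\eta v_j$.

By part C and \eqref{scale}, $(1-2\rho)^d\Sigma\le\Omega(\tilde f,D_{c\sigma})$, which gives the upper bound in part D. By Lemma~\ref{lem:cut} and \eqref{scale},
\[
\Omega(f,T_j(Q_\rho))\le\Omega(f+\rho F,T_j(Q_\rho))\le\omega_j^\theta .
\]
Together with \eqref{rest} for $g=f$, this gives the lower bound.
\end{proof}

\section{Further applications}\label{sec:appl}

We now estimate $A$. By John's theorem we may assume that $D$ lies between the balls of radii $c$ and $C$ about the origin.

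\subsection{Polytopes and the worst case}

For $R\ge1$ let
\[
\Theta(R):=\begin{cases}1,&p<d/(d-1),\\ \sqrt{1+\log R},&p=d/(d-1),\\ R^{(d-1-d/p)/2},&p>d/(d-1).\end{cases}
\]

\begin{lemma}\label{lem:inner}
For $0<\delta<1$ we have $A((1-\delta)D)^{1+d/(2p)}\le C\,\Theta(1/\delta)$.
\end{lemma}
\begin{proof}
Let $f\in\cC$. Its subgradients on $(1-\delta)D$ have norm at most $C/\delta$. Its variation along any line is at most $4$, so $\int_D\|\nabla f\|\le C$. Since $1+d/p=(1-\alpha)/\alpha$, H\"older's inequality and \eqref{area} give
\[
\Omega(f,(1-\delta)D)\le\Big(\int_{\|\xi\|\le C/\delta}\frac{d\xi}{(1+\|\xi\|)^{1+d/p}}\Big)^\alpha\Big(\int_D(1+\|\nabla f\|)\Big)^{1-\alpha}\le C\,\Theta(1/\delta)^{2\alpha}.\qedhere
\]
\end{proof}

Apply \eqref{IA} and Lemma~\ref{lem:inner} with any exponent $p>d/(d-1)$, with $E=(1-\delta)D$ and $\delta=t^{2/(d+1)}$. Since $w\le I$, we recover the classical bound (see \cite{BL})
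\begin{equation}\label{wmax}
w(t)\le Ct^{2/(d+1)} .
\end{equation}

\begin{proposition}\label{prop:assm}
Assumption~\ref{assm} holds if $D$ is a polytope, and it holds for every $D$ if $p\le d/(d-1)$. If $D$ is a polytope or $p<d/(d-1)$, then $A(D)<\infty$, so \eqref{intro2} holds.
\end{proposition}
\begin{proof}
Suppose first that $\int_Du^{-2\alpha}<\infty$. Then $w(t)=o(t^{2\alpha})$, which gives Assumption~\ref{assm}. Summing \eqref{layer} over dyadic $t$ gives $A(D)\le C\int_Du^{-2\alpha}$. For $p<d/(d-1)$ the integral is finite by \eqref{wmax}. On a simplex, $u$ is at least $c$ times the product of the barycentric coordinates, and the integral is finite because $2\alpha<1$. For a polytope, triangulate it and note that $u$ increases with the domain.

Now let $p=d/(d-1)$, so that $\alpha=1/(d+1)$. If $A(D)=\infty$, then $a(t)\to\infty$ and \eqref{wmax} suffices. If $A(D)<\infty$, we claim that $A(D\setminus D_t)\to0$. Otherwise there are $t_1>t_2>\cdots$ and $f_k\in\cC$ such that $\Omega(f_k,D_{t_{k+1}}\setminus D_{t_k})$ is bounded away from zero. Then $\Omega(n^{-1}\sum_{k\le n}f_k,D)$ grows at least like $n^{1-d\alpha}$, a contradiction. Finally, \eqref{IA} with $E=D\setminus D_t$ is proved by bounding $\int_E\min\{h_f(\cdot,\tau),1\}^p$ by $C\tau^{2\alpha}A(E)$. At $\tau=t$ this integral equals $w(t)$, so $w(t)=o(t^{2\alpha})$.
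\end{proof}

\begin{theorem}\label{thm:worst}
Let $m\ge1$. Let $D$ have volume one and a triangulation into at most $m$ simplices; we allow $m=\infty$, meaning any convex body. Then for $0<\eps\le c$,
\[
\Hb(\eps)\le C\eps^{-d/2}\,\Theta\big(\min\{m^{2/(d-1)},\eps^{-p}\}\big).
\]
For each $m$ there is such a $D$ for which $H(\eps)$ is at least $c$ times the right side for all $0<\eps\le c$.
\end{theorem}
\begin{proof}
The bound with $\Theta(\eps^{-p})$ follows from Theorem~\ref{thm:order}A and Lemma~\ref{lem:inner}, with $\delta=(\eps/4)^p/d$.

Let $m<\infty$. The boundary of $D$ is made up of at most $(d+1)m$ simplices of dimension $d-1$. So the shell $D\setminus(1-\delta)D$ is covered by at most $Cm$ simplices $\Pi\subset D$ of total volume at most $d\delta$. By Proposition~\ref{prop:assm} and \eqref{scale}, $A(\Pi)\le C|\Pi|^\theta$. H\"older's inequality now gives
\[
A(D)\le A((1-\delta)D)+Cm^{2\alpha}\delta^\theta .
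\]
With $\delta=\frac12m^{-2/(d-1)}$ we get $A(D)^{1+d/(2p)}\le C\,\Theta(m^{2/(d-1)})$, and Theorem~\ref{thm:order}A applies with $E=D$.

For the lower bound, a multiple of $q$ shows that $A(D(\eps))\ge c$ always. So we may assume that $p\ge d/(d-1)$ and that $m$ and $1/\eps$ are large. Let $\delta_0:=Cm^{-2/(d-1)}$. Let $D$ be the convex hull of a maximal $\sqrt{\delta_0}$-separated subset of the unit sphere, or the unit ball if $m=\infty$; normalizing its volume affects only constants. It contains the ball of radius $1-\delta_0$, so its facets have diameter $O(\sqrt{\delta_0})$. Hence each facet has boundedly many vertices and each vertex lies in boundedly many facets. So $D$ can be triangulated into $O(\delta_0^{-(d-1)/2})\le m$ simplices.

Let $\delta:=C(\delta_0+\eps^p)$, with $C$ large. Then $D(\eps)$ contains at least half of each shell $\{2^k\delta\le1-\|x\|\le2^{k+1}\delta\}$ with $k\ge0$ and $2^{k+1}\delta\le1/2$. For $f(x)=\varphi(r)$, $r=\|x\|$, we have $\det\nabla^2f=\varphi''(\varphi'/r)^{d-1}$. Take $\varphi(r)=e^{(r-1)/\delta}$ if $p>d/(d-1)$, and $\varphi(r)=-\log(1+\delta-r)/\log(1+1/\delta)$ if $p=d/(d-1)$. In the first case the shell $k=0$ contributes at least $c\delta^{1-(d+1)\alpha}$ to $\Omega(f,D(\eps))$. In the second, each shell contributes at least $c(\log(1/\delta))^{-d/(d+1)}$. In both cases $A(D(\eps))\ge c\,\Theta(1/\delta)^{2\alpha}$, and Theorem~\ref{thm:order}B finishes the proof.
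\end{proof}

In particular, for bounded convex functions and fixed $p$, the linear dependence on $m$ discussed in \cite[Remark 1.7]{GW} is not optimal.

\subsection{The critical exponent}

\begin{theorem}\label{thm:crit}
Let $p=d/(d-1)$. For every convex body $D$, \eqref{intro3} holds. It also holds with $H$ and $\kappa$ in place of $\Hb$ and $\kb$.
\end{theorem}
\begin{proof}
Here $\alpha=1/(d+1)$ and $d\alpha=1-\alpha$. Put $\delta:=\eps^p$ and $L:=\log(1+1/\delta)$. By Theorem~\ref{thm:exact} and Proposition~\ref{prop:assm}, it suffices to show that
\[
L^{-\alpha}A(D(\eps))\to2^{d\alpha}\as(D).
\]
Let $\nu$ and $K$ denote the outer unit normal and the generalized Gauss curvature of $\partial D$.

\emph{Lower bound.} Let $f(x):=\varphi(\|x\|_D)$, where $\varphi(r):=-1+\frac2L\log\frac{1+\delta}{1+\delta-r}$. Then $f\in\cC$. Write $x=ry$ with $y\in\partial D$, so that $dx=r^{d-1}\la y,\nu\ra\,dr\,dy$. For almost every $y$, the Hessian of $f$ is block diagonal in the basis formed by $y$ and an orthonormal basis of the tangent space. This gives $\det\nabla^2f=\varphi''(\varphi'/r)^{d-1}K\la y,\nu\ra^{-(d+1)}$, and so
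\[
(\det\nabla^2f)^\alpha\,dx=(2/L)^{d\alpha}\,\frac{r^{(d-1)d\alpha}}{1+\delta-r}\,K(y)^\alpha\,dr\,dy .
\]
The integral over $\{r\ge1/2,\ K\le\Lambda\}$ is $(1+o(1))\,2^{d\alpha}L^\alpha\int_{K\le\Lambda}K^\alpha$. On this set $(\det\nabla^2f)^\alpha\le C_\Lambda/\delta$, so deleting $D\setminus D(\eps)$ costs only $O(1)$. Now let $\Lambda\to\infty$.

\emph{Upper bound.} Write $D(\eps)=D_t$. By \eqref{wmax}, $t^{2\alpha}\ge c\delta$. The set $D_t\setminus(1-\delta)D$ has volume at most $d\delta$. So \eqref{layer} and \eqref{wmax} give
\[
A\big(D_t\setminus(1-\delta)D\big)\le C\sum_{j\ge0}\big(\delta\,(2^jt)^{-2\alpha}\big)^{1-\alpha}\le C .
\]
It remains to bound $A((1-\delta)D)$. Let $\phi$ be positive and continuous on the unit sphere $\mathbb S^{d-1}$, extended to be homogeneous of degree one. Let $f\in\cC$ and $\Lambda\ge1$. By \eqref{area}, the set $\{\|\nabla f\|\le\Lambda\}$ contributes at most $C_\Lambda$ to $\Omega(f,D)$. On the rest, H\"older's inequality and \eqref{area} apply as in Lemma~\ref{lem:inner}. Thus
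\begin{equation}\label{holder}
\Omega(f,(1-\delta)D)\le C_\Lambda+\Big((L+C)\int_{\mathbb S^{d-1}}\phi^{-d}\Big)^\alpha\Big(\int_{\{\|\nabla f\|>\Lambda\}}\phi(\nabla f)\Big)^{1-\alpha}.
\end{equation}

We claim that the last integral is at most $2\int_{\partial D}\phi(\nu)+o(1)$ as $\Lambda\to\infty$, uniformly in $f$. Let $\mathcal Y$ be the compact family of closed convex sets $Y$ with $D\times\{1\}\subset Y\subset D\times[-1,1]$, and let $\mu_Y$ be the surface area measure of $Y$. For $(\xi,s)\in\R^d\times\R$ put
\[
\Phi_\Lambda(\xi,s):=\phi(\xi)\min\{1,(2-\Lambda|s|/\|\xi\|)_+\},
\]
which is continuous on $\mathbb S^d$. The integral in question is at most $G_\Lambda(Y):=\int\Phi_\Lambda\,d\mu_Y$ for $Y=\{(x,s):x\in D,\ f(x)\le s\le1\}$. Each $G_\Lambda$ is continuous on $\mathcal Y$. As $\Lambda\to\infty$, $G_\Lambda(Y)$ decreases to $\int_{\{s=0\}}\phi\,d\mu_Y$. A boundary point of $Y$ with normal $(\xi,0)$ lies in $\partial D\times[-1,1]$, above a point where $\xi$ is normal to $D$. So this limit is at most $2\int_{\partial D}\phi(\nu)$. The claim follows by compactness, as in Dini's theorem.

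In \eqref{holder}, take the supremum over $f$, divide by $L^\alpha$, and let $\eps\to0$ and then $\Lambda\to\infty$. Taking the infimum over $\phi$ and using \eqref{lutwak} completes the proof.
\end{proof}

\begin{remark}
The case $d=p=2$ is critical. On the disc, or on any planar convex body with positive affine surface area, the $L_2$ entropy has order $\eps^{-1}\sqrt{\log(1/\eps)}$. Consider regression over $\cC$ with uniform design and Gaussian errors. By \cite{YB}, the minimax squared $L_2$ risk has the order of $\eps_n^2$, where $n\eps_n^2=H(\eps_n)$. It therefore has order $n^{-2/3}(\log n)^{1/3}$, and not $n^{-2/3}$.
\end{remark}

\subsection*{Appendix}

We used the following classical results; \cite{Sch} is a general reference for the convex geometry.

\emph{Normalization.} Every convex body $S\subset\R^d$ satisfies $\mathcal E\subset S-x\subset d\,\mathcal E$ for some $x$ and some centered ellipsoid $\mathcal E$ (John). If $S=-S$, there is a centered parallelotope $\Pi$ with $\Pi\subset S\subset d\,\Pi$ (Auerbach).

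\emph{Second derivatives.} A convex function $g$ has a second order Taylor expansion at almost every point (Alexandrov). For Borel $E$ in the interior of its domain and Borel $\varphi\ge0$,
\begin{equation}\label{area}
\int_E\varphi(\nabla g)\det\nabla^2g\,dx\le\int_{\partial g(E)}\varphi(\xi)\,d\xi ,
\end{equation}
where $\partial g(E)$ is the set of subgradients at points of $E$; see \cite[Section 4]{McC}.

\emph{Varshamov--Gilbert bound.} For $n\ge1$, the cube $\{0,1\}^n$ contains at least $e^{cn}$ points at mutual Hamming distance at least $n/8$.

\emph{Affine surface area.} The surface area measure of a compact convex set depends weakly continuously on the set. For every convex body $D$,
\begin{equation}\label{lutwak}
\as(D):=\int_{\partial D}K^{1/(d+1)}=\inf_\phi\Big(\int_{\mathbb S^{d-1}}\phi^{-d}\Big)^{1/(d+1)}\Big(\int_{\partial D}\phi(\nu)\Big)^{d/(d+1)},
\end{equation}
where $\phi$ ranges over the positive continuous functions on $\mathbb S^{d-1}$. See \cite{Lut,DH} and \cite[Section 10.5]{Sch}.

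\subsection*{Notation Index}
\begin{tabular}{ll}
$H$, $\Hb$, $A(E)$, $D(\eps)$ & entropies, the extremal integral, the truncated domain (Section 1)\\
$\alpha$, $\theta$, $\Omega$, $Q$, $q$ & exponents, Hessian integral, unit cube, quadratic (Section 2.1)\\
$u$, $D_t$, $w$, $a$ & Macbeath function and derived quantities (Section 2.2)\\
$S_f$, $h_f$, $I$ & sections, heights, integrated height (Section 2.2)\\
$X$, $\Gamma_m$, $\gamma$, $\kappa$, $\kb$ & model problem and universal constants (Section 3.1)\\
$\Theta$ & worst case growth function (Section 5.1)
\end{tabular}

\begin{thebibliography}{99}\small
\bibitem{AFM} S. Arya, G. D. da Fonseca and D. M. Mount, Economical convex coverings and applications, arXiv:2303.08349.
\bibitem{BL} I. B\'ar\'any and D. G. Larman, Convex bodies, economic cap coverings, random polytopes, Mathematika 35 (1988) 274--291.
\bibitem{Br} E. M. Bronshtein, $\eps$-entropy of convex sets and functions, Siberian Math. J. 17 (1976) 393--398.
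\bibitem{CSX} L. Chen, P. Sun and J. Xu, Optimal anisotropic meshes for minimizing interpolation errors in $L^p$-norm, Math. Comp. 76 (2007) 179--204.
\bibitem{DH} G. Dolzmann and D. Hug, Equality of two representations of extended affine surface area, Arch. Math. 65 (1995) 352--356.
\bibitem{Doss} C. R. Doss, Bracketing numbers of convex and $m$-monotone functions on polytopes, J. Approx. Theory 256 (2020) 105425.
\bibitem{Dr} D. Dryanov, Kolmogorov entropy for classes of convex functions, Constr. Approx. 30 (2009) 137--153.
\bibitem{FR} I. F\'ary and L. R\'edei, Der zentralsymmetrische Kern und die zentralsymmetrische H\"ulle von konvexen K\"orpern, Math. Ann. 122 (1950) 205--220.
\bibitem{GW} F. Gao and J. A. Wellner, Entropy of convex functions on $\R^d$, Constr. Approx. 46 (2017) 565--592. Numbering as in arXiv:1502.01752.
\bibitem{GS} A. Guntuboyina and B. Sen, Covering numbers for convex functions, IEEE Trans. Inform. Theory 59 (2013) 1957--1965.
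\bibitem{KT} A. N. Kolmogorov and V. M. Tihomirov, $\eps$-entropy and $\eps$-capacity of sets in functional spaces, Amer. Math. Soc. Transl. (2) 17 (1961) 277--364.
\bibitem{KGGS} G. Kur, F. Gao, A. Guntuboyina and B. Sen, Convex regression in multidimensions: suboptimality of least squares estimators, arXiv:2006.02044.
\bibitem{Lut} E. Lutwak, Extended affine surface area, Adv. Math. 85 (1991) 39--68.
\bibitem{Mac} A. M. Macbeath, A theorem on non-homogeneous lattices, Ann. of Math. 56 (1952) 269--293.
\bibitem{McC} R. J. McCann, A convexity principle for interacting gases, Adv. Math. 128 (1997) 153--179.
\bibitem{MW} M. Meyer and E. Werner, The Santal\'o-regions of a convex body, Trans. Amer. Math. Soc. 350 (1998) 4569--4591.
\bibitem{NN} Yu. Nesterov and A. Nemirovskii, Interior-Point Polynomial Algorithms in Convex Programming, SIAM, 1994.
\bibitem{Sch} R. Schneider, Convex Bodies: The Brunn--Minkowski Theory, 2nd ed., Cambridge University Press, 2014.
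\bibitem{YB} Y. Yang and A. Barron, Information-theoretic determination of minimax rates of convergence, Ann. Statist. 27 (1999) 1564--1599.
\end{thebibliography}

\end{document}
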